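\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\sit}{\widetilde{\sigma}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\MHM}{{\rm MHM}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\WL}{{\rm WL}}
\newcommand{\CW}{{\rm CW}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\medskip\noindent}

\begin{document}
\title{Cobordism classes as constructible functions}
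\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cobordism group of real self-dual constructible complexes on a complex variety is canonically isomorphic to a ring of constructible functions whose values are Witt classes of local systems. It therefore carries products, and inverse and direct images for arbitrary morphisms. The transformation from mixed Hodge modules defined by Fern\'andez de Bobadilla, Pallar\'es and Saito commutes with all of them. Such a calculus exists over a subfield of $\R$ if and only if every positive integer is a square in that field. As a consequence we compute the difference between the motivic class of a variety and the class of its intersection complex, with no hypothesis on the singularities, and obtain a necessary and sufficient condition for their equality. Over $\Q$ this condition gives equality up to $4$-torsion, which is optimal. For isolated singularities the remaining obstruction is given by the linking forms of the links.
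\end{abstract}
\maketitle

\sect{Introduction}
The Hodge index theorem expresses the signature of a smooth projective variety by its Hodge numbers, see \cite{Hi}. On a singular variety $X$, signatures come from the cobordism group $\Om_A(X)$ of bounded constructible $A$-complexes with a perfect symmetric or skew-symmetric pairing, where $A$ is a subfield of $\R$, see \cite{CS}, \cite{SW}. Brasselet, Sch\"urmann and Yokura \cite{BSY} constructed a homomorphism
$$sd:K_0({\rm Var}/X)\to\Om_A(X)$$
which commutes with proper direct images and sends a smooth $X$ to the class of $A_X[d_X]$. So $X$ has two fundamental classes, with difference
$$\delta_A(X):=\sum_i\,[\IC_{X_i}A]-sd[X],$$
the $X_i$ being the irreducible components. For compact $X$, the $L$-class of $\delta_A(X)$ is the difference between the Goresky--MacPherson class \cite{GM} and the Hirzebruch class at $y=1$. Its vanishing for $\Q$-homology manifolds was conjectured in \cite{BSY}.

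The conjecture was proved in \cite{FP} for projective $X$, and by Fern\'andez de Bobadilla, Pallar\'es and Saito \cite{FPS1} in general. Put $\ep_w:=(-1)^{w(w+1)/2}$. For a Hodge module $\M$ of weight $w$ with underlying real complex $K$ and polarization $S$, these authors set $\Pol[\M]:=\ep_w[K,S]$. They show that this defines a transformation
$$\Pol:K_0(\MHM(X,A))\to\Om_{\R}(X)$$
commuting with {\it proper} direct images. Put $I_X:=\bigoplus_i\IC_{X_i}\R[-d_{X_i}]$, viewed as a complex of Hodge modules, and
$$\sit_x:=\sum_j(-1)^j\sum_{p+q\ {\rm even}}(-1)^p\,h^{p,q}(\Hc^j(I_X)_x)-1.$$
Their main theorem \cite[Thm.~1]{FPS1} says that $\delta_{\R}(X)=0$ if $X$ is a $\Q$-homology manifold {\it outside a finite set} on which $\sit_x=0$. They show that this fails over $\Q$, and point out that no topological definition of $\sit_x$ is at hand.

Later work has mainly concerned $L$-classes. Their non-coincidence is studied by hyperplane sections in \cite{FPS2}. After the partial results of \cite{AMS}, Tan \cite{Ta} has proved that $L_*\circ\Pol$ is the Hirzebruch class transformation at $y=1$ on every compact variety. Here we stay in the cobordism group itself, which is much finer than homology, and treat the three restrictions above: proper morphisms, isolated points, and real coefficients.

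The functors $g^*$, $g_!$ and $\otimes$ destroy self-duality, so they induce no evident operations on $\Om_A$. We show that the operations exist nevertheless. Let $\WL_A(X)$ be the Witt ring of $A$-local systems on $X$ with a non-degenerate symmetric or skew-symmetric form. It acts on $\Om_A(X)$, see 1.2. Define the ring of {\it constructible Witt functions} by
$$\CW_A(X):=\varinjlim\,\prod_{\Si}\WL_A(\Si),$$
where $\Si$ runs over the strata of a stratification and the limit is taken over refinements. Such functions can be pulled back by any morphism, and extended by zero from any subvariety. For a module $G$ over the Witt ring $W(\Q)$, put
$$\overline G:=G\otimes_{W(\Q)}\Z=G\Big/\sum_{n>0}(\langle n\rangle-1)G,$$
where $W(\Q)\to\Z$ is the signature. {\it The bars below can be omitted if every positive integer is a square in $A$, in particular if $A=\R$.} Finally, let $f$ be a function on $X$, and $\psi_f,\ph_f$ the perverse unipotent nearby and vanishing cycle functors. For a perverse sheaf $K$ with a perfect $(-1)^w$-symmetric pairing $S$, set
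$$P_f[K,S]:=[\ph_fK,\ph_fS]-(-1)^w[\psi_fK,\psi_fS]\ \in\ \Om_A(X).\leqno(1)$$

\hd{Theorem 1.} {\it For every variety $X$ there is a canonical isomorphism
$$\si:\Ob_A(X)\buildrel\sim\over\longrightarrow\overline{\CW}_A(X).$$
The product and the inverse images which it defines on $\Ob_A$ have the following properties.

{\rm(a)} The unit is $sd[X]$. More generally $\si(\alpha\cdot sd[X])=\alpha$ for $\alpha\in\overline{\WL}_A(X)$. The inverse image by an open immersion is the usual restriction. For the inclusion $i$ of the zero set of a function $f$, we have $i_*i^*=P_f$.

{\rm(b)} There are functorial direct images $g_!$ for all morphisms $g:Y\to X$, equal to the usual ones for proper $g$ and to extension by zero for open immersions. They satisfy the projection formula, commute with arbitrary base change, and $g_!1=sd[Y\to X]$.}
\medskip

Let $\DD$ act by $(-1)^w$ on $(-1)^w$-symmetric classes, and put $g_*:=\DD g_!\DD$, $g^!:=\DD g^*\DD$.

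For $\M\in D^b\MHM(X,A)$, take a stratification on whose strata the cohomology sheaves are locally constant. With real coefficients they are variations of mixed Hodge structure $\Hc^j_{\Si}$. Choosing polarizations $b_{j,k}$, define $\si^H(\M)\in\CW_{\R}(X)$ by
$$\si^H(\M)|_{\Si}:=\sum_{j,k}(-1)^j\ep_k\,[\Gr^W_k\Hc^j_{\Si},\,b_{j,k}].\leqno(2)$$
This does not depend on the $b_{j,k}$ by \cite[Prop.~1]{FPS1}.

\hd{Theorem 2.} {\it We have $\si\circ\Pol=\si^H$. The transformation $\Pol$ is a ring homomorphism, and commutes with $\DD$ and with $g^*,g^!,g_!,g_*$ for every morphism of varieties $g$.}
\medskip

Theorem 1 cannot be obtained by transporting the operations from Hodge modules, since $\Pol$ is not surjective, see Remark 2.4.

Put $\sit_X:=\si^H(I_X)-1\in\CW_{\R}(X)$. Its value at a point $x$, which lies in $W(\R)=\Z$, is $\sit_x$.

\hd{Theorem 3.} {\it For every variety $X$ we have $\si(\delta_{\R}(X))=\sit_X$. In particular
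$$sd[X]=\sum_i\,[\IC_{X_i}\R]\ \hbox{ in }\ \Om_{\R}(X)\quad\iff\quad\sit_X=0.$$
In this case $4\,\delta_{\Q}(X)=0$ in $\Om_{\Q}(X)$. The factor $4$ is optimal, even for surfaces which are $\Q$-homology manifolds.}
\medskip

If $X$ is a $\Q$-homology manifold outside a finite set, then $\sit_X$ is supported on that set, and we get \cite[Thm.~1]{FPS1} together with its converse. In general the vanishing of all the numbers $\sit_x$ is not sufficient, see Remark 2.5b. We also get a formula for $\sit_x$ which involves no Hodge structure. If $f_1,\dots,f_r$ define the point $x$ in an affine neighborhood, then
$$\sit_x+1={\rm sign}\Bigl(P_{f_1}\cdots P_{f_r}\sum_i\,[\IC_{X_i}\R]\Bigr).$$

For isolated singularities we can determine the torsion as well.

\hd{Theorem 4.} {\it Let $X$ have pure dimension $d>0$ and finitely many singular points $x$, with links $L_x$. Then $\delta_{\Q}(X)=0$ if and only if, for each of these points, $\sit_x=0$ and, in case $d$ is even, the linking form on the torsion of $H_{d-1}(L_x,\Z)$ vanishes in the Witt group $W(\Q/\Z)$.}
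\medskip

The key to Theorem 1 is the following.

\hd{Proposition 1.} {\it For any two functions $f,g$ on $X$, we have $P_fP_g=P_gP_f$ on $\Ob_A(X)$.}
\medskip

The functors of nearby cycles for $f$ and $g$ do not commute in general. To prove the proposition we pass to a resolution and then to a tubular neighborhood of a stratum, where the local monodromies are central. There every class is a sum of twisted constant sheaves, for which the assertion can be checked.

The bars in Theorem 1 are unavoidable, and we get the exact range of coefficient fields.

\hd{Proposition 2.} {\it Assume there are homomorphisms $i^*:\Om_A(X)\to\Om_A(Z)$, for all closed immersions $i:Z\to X$, such that $i^*sd[Y\to X]=sd[Y\times_XZ\to Z]$. Then every positive integer is a square in $A$. So Theorem~$1$ holds without bars exactly for these fields.}
\medskip

Several ideas used here come from earlier work. Formula (1) imitates Saito's description of $i^*\M$ as the cone of ${\rm can}:\psi_f\M\to\ph_f\M$, see \cite{Sa2}. Sch\"urmann and Woolf \cite{SW} applied the unipotent nearby and vanishing cycles of a single function to Witt groups of perverse sheaves. The operator $1-P_f$ is akin to the signature of a Jantzen filtration, whose relation with polarizations is studied in \cite{DV}. For $\overline{\Q}_{\ell}$-coefficients, where forms have no signature, Sun and Zheng \cite{SZ} proved that certain subgroups of Grothendieck groups defined by self-duality conditions are stable under the six operations.

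Section 1 collects the facts that we quote. Section 2 contains the proofs, beginning with that of Proposition 1.

\hd{Conventions.} (i) Varieties are reduced, separated and of finite type over $\C$, and fiber products are given the reduced structure. Sheaves are taken in the classical topology, and $d_X:=\dim X$. A stratification is a finite partition into smooth connected subvarieties which can be numbered so that each $\Si_1\cup\dots\cup\Si_k$ is closed.

(ii) Signs of pairings and polarizations are those of \cite{Sa1}, \cite{FPS1}. We fix $\sqrt{-1}$ and thereby trivialize Tate twists of constructible complexes. A pairing has {\it parity} $w$ if it is $(-1)^w$-symmetric.

\sect{1. Preliminaries}
We fix notation, and state the known results on Witt groups, Hodge modules and vanishing cycles that will be used.

\hd{1.1. Witt groups.} Let $\Cc$ be an $A$-linear abelian category with duality, whose objects have finite length and finite-dimensional endomorphism algebras. Let $W(\Cc)$ be the direct sum of its Witt groups of the two parities. By \cite[Prop.~1.1a, Thm.~1.2]{FPS1}, $\Om_A(X)$ is the group $W(\Cc)$ for the category of perverse sheaves on $X$, and the class of a self-dual complex is that of its perverse cohomology in degree $0$.

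By d\'evissage (see \cite{QSS}, \cite{SW}) there is a $W(A)$-linear decomposition
$$W(\Cc)=\bigoplus_E\,W(\Cc_E).\leqno(1.1.1)$$
Here $E$ runs over the isomorphism classes of simple self-dual objects, and $\Cc_E$ consists of the finite direct sums of copies of $E$. The class $[K,S]$ has nonzero components only at composition factors of $K$. The group $W(\Cc_E)$ is the Witt group of hermitian and skew-hermitian forms over the division algebra ${\rm End}\,E$. So a form on a semisimple object is hyperbolic if its class is zero, and $W(\Cc_E)$ is a free $W(A)$-module of rank one if ${\rm End}\,E=A$.

The decomposition passes to $\Wb(\Cc)$, and gives the following.

\medskip\noindent
(1.1.2) If an exact functor compatible with duality sends certain pairwise non-isomorphic simple objects to pairwise non-isomorphic simple objects, with the same endomorphism algebras, then it is injective on the corresponding summand of $W(\Cc)$ and of $\Wb(\Cc)$.
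\medskip

Let $Z\subset X$ be closed with complement $U$. Restriction to $U$ kills the simple perverse sheaves supported in $Z$. It identifies the others, with their endomorphisms, with the simple perverse sheaves on $U$, see \cite{BBD}. Hence
$$0\to\Ob_A(Z)\to\Ob_A(X)\to\Ob_A(U)\to0\leqno(1.1.3)$$
is exact. For the same reason $\Ob_A(Z)\cap\Ob_A(Z')=\Ob_A(Z\cap Z')$ inside $\Ob_A(X)$, and $U\mapsto\Ob_A(U)$ is a Zariski sheaf. All this also holds without bars.

\hd{1.2. Products.} Let $(K,S)$, $(K',S')$ be self-dual perverse sheaves of parities $w,w'$, and $(V,b)$, $(V',b')$ self-dual local systems of parities $k,k'$. We put
$$\aligned {}[V,b]\cdot[V',b']&:=(-1)^{kk'}[V\otimes V',\,b\otimes b'],\\
[V,b]\cdot[K,S]&:=(-1)^{kw}[V\otimes K,\,b\otimes S],\\
[K,S]\boxtimes[K',S']&:=(-1)^{ww'}[K\boxtimes K',\,S\boxtimes S'],\endaligned$$
where $S\boxtimes S'$ is formed with the Koszul rule. Then $\WL_A(X)$ is a commutative ring acting on $\Om_A(X)$. The external product is commutative, is compatible with these actions, and commutes with proper direct images.

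For smooth connected $X$ we have $sd[X]=[A_X[d_X],S_X]$, where $S_X$ is given by multiplication and the complex orientation. Since $S_X\boxtimes S_{X'}=(-1)^{d_Xd_{X'}}S_{X\times X'}$, we get
$$sd[X]\boxtimes sd[X']=sd[X\times X']\quad\hbox{for smooth }X,X'.\leqno(1.2.1)$$
For smooth $X$, the map $\alpha\mapsto\alpha\cdot sd[X]$ from $\overline{\WL}_A(X)$ to $\Ob_A(X)$ is injective by (1.1.2). On any nonempty variety, a given class takes this form on some nonempty smooth connected open subset.

\hd{1.3. Hodge modules.} We use the operations on $D^b\MHM(X,A)$ constructed in \cite{Sa2}. By \cite[Thm.~3, Cor.~1]{FPS1}, $\Pol$ is well-defined, commutes with proper direct images, and sends $[g_!A^H_Y]$ to $sd[g:Y\to X]$. Here $A^H_Y$ is the constant Hodge complex.

Let $\mathbb V$ be a variation of Hodge structure of weight $k$ on a smooth connected variety $\Si$ of dimension $d$, with real local system $V$ and polarization $b$. The Hodge module $\mathbb V[d]$ has weight $k+d$, and is polarized by $(-1)^{d(d-1)/2}\,b\otimes S_{\Si}$, see \cite[Thm.~1.3]{FPS1}. We have
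$$\ep_{m+n}=(-1)^{mn}\ep_m\ep_n,\qquad\ep_{m+2}=-\ep_m,\qquad\ep_{-m}=\ep_{m-1}=(-1)^m\ep_m.\leqno(1.3.1)$$
As $[\mathbb V]=(-1)^d[\mathbb V[d]]$, it follows that
$$\Pol[\mathbb V]=\ep_d\,\ep_{k+d}\,[V[d],b\otimes S_{\Si}]=\ep_k[V,b]\cdot sd[\Si].\leqno(1.3.2)$$
The same computation with $k=0$ gives $\Pol[I_X]=\sum_i[\IC_{X_i}\R]$.

\hd{1.4. Nearby and vanishing cycles.} Let $f$ be a function on $X$, and let $i,j$ be the inclusions of $f^{-1}(0)$ and of its complement. We regard $\psi=\psi_f$ and $\ph=\ph_f$ as exact endofunctors of the category of perverse sheaves on $X$. They come with morphisms ${\rm can}:\psi\to\ph$ and ${\rm Var}:\ph\to\psi$, whose compositions are the logarithm $N$ of the monodromy. The cone of ${\rm can}$ is $i_*i^*$, so
$$[\ph K]-[\psi K]=[i_*i^*K]=[K]-[j_!j^*K]\leqno(1.4.1)$$
in the Grothendieck group. The same holds for mixed Hodge modules. The kernel of the nilpotent operator $N$ on $\psi K$ is isomorphic to the kernel of $j_!j^*K\to Rj_*j^*K$. Together with (1.4.1) this shows:

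\medskip\noindent
(1.4.2) Every composition factor of $\psi K$ or $\ph K$ is a composition factor of $K$ or of $j_!j^*K$.
\medskip

A pairing $S$ of $K$ and $K'$ with values in the dualizing complex induces pairings $\psi S$ and $\ph S$. They are constructed topologically in \cite[5.2]{Sa1}, from cup products and trace morphisms, and are also defined for holomorphic functions. We use their standard properties, see \cite[5.2--5.3]{Sa1}, \cite[\S2]{Sa3}.

\smallskip
(V1) They are functorial, and perfect if $S$ is. The operator $N$ is skew-adjoint, and $\ph S\circ({\rm can}\otimes{\rm id})=\psi S\circ({\rm id}\otimes{\rm Var})$. If $S$ has parity $w$, then $\psi S$ and $\ph S$ have parities $w-1$ and $w$.

(V2) They commute with extension of scalars, restriction to open subsets in the classical topology, and proper direct images. They commute with the tensor product by a paired local system, and with the external product by a paired complex on another variety.

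(V3) For objects supported in $f^{-1}(0)$ we have $\psi K=0$, $\ph K=K$ and $\ph S=S$.

(V4) Let $S$ polarize a Hodge module $\M$ of weight $w$. The weight filtrations of $\psi\M$ and $\ph\M$ are the monodromy filtrations centered at $w-1$ and $w$. Their $k$-th primitive parts are polarized by $\psi S\circ({\rm id}\otimes N^k)$ and $\ph S\circ({\rm id}\otimes N^k)$.

\hd{Remark 1.4.} For $\psi$, (V4) is part of the definition of a polarized Hodge module. For $\ph$ it follows from (V1) and (V3), since on a summand with strict support either ${\rm can}$ is surjective or (V3) applies.

To secure the parity of $\ph S$ on objects which are not semisimple, one may average $\ph S$ with the transpose of $\ph({}^tS)$. By the same alternative this changes nothing on semisimple objects. So perfectness is preserved by d\'evissage, and the other properties are unaffected.

\sect{2. Proofs of the theorems and propositions}
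We first show that the operators $P_f$ commute and deduce Theorems 1 and 2. Theorems 3 and 4 and Proposition 2 are proved after that.

\hd{2.1. The operators $P_f$.} By (V1), formula (1) defines an endomorphism of $\Om_A(X)$. By (V3) it is a projector onto $\Om_A(f^{-1}(0))$. By (V2) it commutes with extension of scalars and with open restrictions, and
$$P_f\,p_*=p_*\,P_{f\circ p},\qquad P_f(\alpha\cdot\xi)=\alpha\cdot P_f\xi,\qquad P_{f\circ pr_2}(\eta\boxtimes\xi)=\eta\boxtimes P_f\xi\leqno(2.1.1)$$
for proper $p$ and $\alpha\in\WL_A(X)$. To check the signs in the last two formulas, let $\xi$ have parity $w$ and the other factor parity $k$. The $\ph$-term has the sign $(-1)^{kw}$ on both sides. The $\psi$-term has the sign $-(-1)^{kw}(-1)^{k+w}$ on the left and $-(-1)^w(-1)^{k(w-1)}$ on the right, and these agree. In particular $P_f$ is $W(A)$-linear, and acts on $\Ob_A(X)$.

\hd{Lemma 2.1a.} {\it We have $P_f\circ\Pol=\Pol\circ i_*i^*$.}

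\medskip\noindent{\it Proof.} Let $\M$ be pure of weight $w$, with real complex $K$ and polarization $S$. Let $(\M',K',S',m)$ denote either $(\psi\M,\psi K,\psi S,w-1)$ or $(\ph\M,\ph K,\ph S,w)$. We claim that
$$\Pol[\M']=\ep_m[K',S'].\leqno(2.1.2)$$
The computation is that of \cite[2.2]{FPS1}, with $N$ in place of the Lefschetz operator. Let $K_k\subset\Gr^W_{m+k}K'$ be the primitive part, with the polarization $S_k$ of (V4). By the primitive decomposition and (1.3.1),
$$\Pol[\M']=\sum_{k\ge0}\sum_{l=0}^k\ep_{m+k-2l}\,[K_k,S_k]=\ep_m\sum_{l\ge0}(-1)^l[K_{2l},S_{2l}].$$
On the other hand $W_{m-1}K'$ is isotropic with orthogonal $W_mK'$, so $[K',S']$ is the class of $\Gr^W_mK'$. This is the orthogonal sum of the $N^lK_{2l}$. Since $N$ is skew-adjoint, the form on $N^lK_{2l}$ is $(-1)^lS_{2l}$. So (2.1.2) holds. By (1.4.1) and (1.3.1) we conclude that
$$\Pol[i_*i^*\M]=\ep_w[\ph K,\ph S]-\ep_{w-1}[\psi K,\psi S]=\ep_wP_f[K,S].$$
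This proves the lemma.

\hd{Lemma 2.1b.} {\it Let $Z=f^{-1}(0)$. For every $Y\to X$ we have}
$$P_f\,sd[Y\to X]=sd[Y\times_XZ\to X]\quad\hbox{\it in }\ \Ob_A(X).$$

\noindent{\it Proof.} We may assume $A=\Q$. By compactification, resolution and induction on dimension, $K_0({\rm Var}/X)$ is generated by proper morphisms $p:Y\to X$ with $Y$ smooth and connected, such that the zero set of $f\circ p$ is either $Y$ or a divisor $D$ with simple normal crossings. By (2.1.1) we may take $Y=X$. The case $f=0$ is trivial.

In the other case, the composition factors of $j_!j^*\Q_X[d_X]$ are the $\Q_C[d_C]$, where $C$ is $X$ or a connected component of an intersection of components of $D$. By (1.4.2) and (1.1.1), $P_f\,sd[X]$ is a $W(\Q)$-linear combination of the $sd[C]$. In $\Ob_{\Q}(X)$ it is therefore an integral combination of them. So is $sd[D]$, by inclusion and exclusion. The $sd[C]$ are linearly independent in $\Om_{\R}(X)$, so it suffices to compare the two classes there. They are equal there by Lemma 2.1a applied to $\R^H_X$. This proves the lemma.

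\hd{2.2. Proof of Proposition 1.} Put $\Delta:=P_fP_g-P_gP_f$. We use the same letter for the pull-backs of $f,g$ to any space over $X$. By Lemma 2.1b, $\Delta$ vanishes on the image of $sd$.

\smallskip
{\it Step 1. Reduction to normal crossings.} By (1.1.1) it is enough to show $\Delta\xi=0$ for $\xi=[K,S]$ with $K$ simple. We use induction on the dimension of the support $X'$ of $K$. If $f$ or $g$ vanishes on $X'$, one operator is the identity on $\Ob_A(X')$ and the other preserves this subgroup, so $\Delta\xi=0$.

Otherwise let $U\subset X'$ be a smooth dense open subset on which $K$ is a shifted local system and $fg$ has no zero. Take a resolution $p:Y\to X'$ which is an isomorphism over $U$, such that $D:=Y\setminus p^{-1}(U)$ is a divisor with simple normal crossings. Let $\eta$ be the class of the intermediate extension of $(K,S)|_U$ to $Y$. By (1.1.3), $\xi-p_*\eta$ lies in $\Ob_A(X'\setminus U)$, where $\Delta=0$ by induction. So it suffices to show $\Delta\eta=0$. This is a Zariski-local question on $Y$, and we may assume that each component $D_i$ has a global reduced equation $x_i$.

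Put $D_I:=\bigcap_{i\in I}D_i$, with $D_{\emptyset}=Y$. Stratify $Y$ by the connected components of the sets $D_I\setminus\bigcup_{k\notin I}D_k$. For $Y$, and for the classical open subsets $T$ used below, let $\Pc(T)$ be the category of perverse sheaves constructible for the induced stratification. Near their zeros $f$ and $g$ are monomials in suitable coordinates adapted to $D$, so their nearby and vanishing cycles preserve $\Pc(T)$. Hence $\Delta$ acts on $\Wb(\Pc(T))$, compatibly with restriction and with multiplication by self-dual local systems. Note that $\eta\in\Wb(\Pc(Y))$.

\smallskip
{\it Step 2. Reduction to a tube.} Assume $\Delta\eta\ne0$. Each simple object of $\Pc(Y)$ is the intermediate extension of a shifted local system on a stratum. Among the strata belonging to nonzero components of $\Delta\eta$ in (1.1.1), choose one of maximal dimension. Call it $\Si$, and let it be open in $D_I$.

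Let $r$ be a smooth retraction onto $\Si$ of a neighborhood of $\Si$. Then $(r,(x_i)_{i\in I})$ is a diffeomorphism from a smaller neighborhood, not meeting the $D_k$ with $k\notin I$, onto a neighborhood of $\Si\times\{0\}$ in $\Si\times\C^I$. Take the inverse image of $\{|z_i|<\rho(s)\}$ for a sufficiently small positive continuous function $\rho$ on $\Si$. We get an open set $T\supset\Si$ and a homeomorphism
$$T\cong\Si\times B^I,$$
with $B$ the unit disc, under which $D_i\cap T$ is $\{z_i=0\}$.

The strata meeting $T$, other than $\Si$, have larger dimension than $\Si$. So restriction to $T$ kills the components of $\Delta\eta$ belonging to other strata. By (1.1.2) it is injective on the components belonging to $\Si$. Thus $\Delta(\eta|_T)\ne0$. We obtain a contradiction by showing that $\Delta=0$ on $\Wb(\Pc(T))$.

\smallskip
{\it Step 3. Computation on the tube.} Apply (1.1.1) again, now in $\Pc(T)$. It is enough to treat a class $[K',S']$ where $K'$ is the intermediate extension of a shifted simple local system $V$ on a stratum $\Si\times(B\setminus\{0\})^{I\setminus J}$, with $J\subset I$. The pairing comes from a form $b$ on $V$.

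The fundamental group of this stratum is $\pi_1(\Si)\times\Z^{I\setminus J}$. So the monodromy $t_i$ around $D_i$ is an automorphism of $V$ for $i\in I\setminus J$. By Schur's lemma $t_i-1$ is zero or invertible. Let $I_1$ be the set of those $i$ for which it is invertible, and let
$$u:T':=T\setminus\bigcup_{i\in I_1}D_i\hookrightarrow T.$$
As $\pi_1(T')=\pi_1(\Si)\times\Z^{I_1}$, the pair $(V,b)$ is the restriction of a simple self-dual local system $(\widetilde V,\widetilde b)$ on $T'$. Consider the exact endofunctor of $\Pc(T)$ given by
$$G(F):=u_!(\widetilde V\otimes u^*F).$$

For $J'\subset I$, let $E_{J'}$ be the constant perverse sheaf on $D_{J'}\cap T$. If $J'$ meets $I_1$, then $G(E_{J'})=0$. If not, $u_!$ and $Ru_*$ agree on $\widetilde V\otimes u^*E_{J'}$. Indeed, the stalks of $Ru_*$ at the boundary points of its support are, up to shift, the group cohomology $H^{\bullet}(\Z^{I_2},V)$ with $\emptyset\ne I_2\subset I_1$. This vanishes because the $t_i-1$ are invertible. So $G(E_{J'})$ is then the intermediate extension of the simple perverse sheaf $\widetilde V\otimes u^*E_{J'}$. In particular it is simple, and $K'=G(E_J)$.

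Let $\Cc\subset\Pc(T)$ consist of the objects whose composition factors are among the $G(E_{J'})$. It is stable under duality. Let $j$ be the inclusion of $\{f\ne0\}$ or of $\{g\ne0\}$. The functor $j_!j^*$ is exact and commutes with $G$, and the composition factors of $j_!j^*E_{J'}$ have the form $E_{J''}$. Hence $\Cc$ is stable under $j_!j^*$. By (1.4.2) it is stable under $\psi_f,\ph_f,\psi_g,\ph_g$. It follows that $\Delta[K',S']\in\Wb(\Cc)$.

By (1.1.2), restriction to $T'$ is injective on $\Wb(\Cc)$. On $T'$ we have $[K',S']=\pm[\widetilde V,\widetilde b]\cdot sd[D_J\to Y]$, and therefore
$$(\Delta[K',S'])|_{T'}=\pm[\widetilde V,\widetilde b]\cdot(\Delta\,sd[D_J\to Y])|_{T'}=0.$$
So $\Delta[K',S']=0$, and Proposition 1 is proved.

\hd{2.3. Proof of Theorem 1.} {\it Restriction to subvarieties.} Assume first that $Z\subset X$ is the common zero set of functions $f_1,\dots,f_r$, and put
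$$P_Z:=P_{f_1}\cdots P_{f_r}\quad\hbox{on }\ \Ob_A(X).$$
By Proposition 1 this is a product of commuting projectors. So it is a projector onto the intersection of their images, which is $\Ob_A(Z)$. Other equations give a projector with the same image which commutes with $P_Z$, and two such projectors are equal. Thus $P_Z$ depends only on $Z$.

As $\Ob_A$ is a Zariski sheaf, the operators so defined on affine open subsets glue to a projector $P_Z$ onto $\Ob_A(Z)$ for every closed $Z\subset X$. Checking over affine open subsets of $X$, we find
$$P_ZP_{Z'}=P_{Z\cap Z'},\qquad P_Z\,p_*=p_*\,P_{p^{-1}(Z)}\quad(p\hbox{ proper}).\leqno(2.3.1)$$

If a subvariety $Z$ is closed in an open subset $U\subset X$, put
$$\xi|_Z:=P_Z(\xi|_U)\in\Ob_A(Z).$$
This is independent of $U$. It is transitive in $Z$ by (2.3.1), applied with $p$ a closed immersion. From (2.1.1), (2.3.1), Lemma 2.1b and the commutativity of $\boxtimes$, we get
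$$\aligned(p_*\eta)|_Z&=p_*(\eta|_{p^{-1}(Z)}),&\qquad(\alpha\cdot\xi)|_Z&=\alpha|_Z\cdot\xi|_Z,\\
sd[X]|_Z&=sd[Z],&\qquad(\xi\boxtimes\xi')|_{Z\times Z'}&=\xi|_Z\boxtimes\xi'|_{Z'}.\endaligned\leqno(2.3.2)$$

\smallskip
{\it The isomorphism.} The projector $P_Z$ splits (1.1.3). By induction on the number of strata, restriction gives for every stratification an isomorphism
$$\Ob_A(X)\buildrel\sim\over\longrightarrow\prod_{\Si}\Ob_A(\Si).\leqno(2.3.3)$$
Let $\xi\in\Ob_A(X)$. By the end of 1.2 and Noetherian induction, there is a stratification such that
$$\xi|_{\Si}=\alpha_{\Si}\cdot sd[\Si]\quad\hbox{with unique }\ \alpha_{\Si}\in\overline{\WL}_A(\Si).$$
By (2.3.2), passing to a refinement replaces the $\alpha_{\Si}$ by their restrictions. So $\si(\xi):=(\alpha_{\Si})$ defines a homomorphism to $\overline{\CW}_A(X)$. It is bijective by (2.3.3).

Transport the product and the inverse images by $\si$. By transitivity, the inverse image under the inclusion of a subvariety $Z$ is $\xi\mapsto\xi|_Z$. Assertion (a) now follows from (2.3.2).

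\smallskip
{\it Direct images.} By (2.3.2) and (1.2.1), we have $\xi\boxtimes\xi'=pr_1^*\xi\cdot pr_2^*\xi'$. Let $h:X'\to X$ be any morphism, with graph $\Gamma\cong X'$. It follows that
$$\xi'\cdot h^*\xi=(\xi'\boxtimes\xi)|_{\Gamma}.$$
Let $p:Y\to X$ be proper, and let $p',h'$ be the projections of $X'\times_XY=({\rm id}\times p)^{-1}(\Gamma)$ to $X'$ and $Y$. Both $\boxtimes$ and restriction commute with proper direct images, so
$$\xi'\cdot h^*p_*\eta=p'_*\bigl((\xi'\boxtimes\eta)|_{X'\times_XY}\bigr)=p'_*(p'^*\xi'\cdot h'^*\eta).\leqno(2.3.4)$$
For $\xi'=1$ this is base change, and for $h={\rm id}$ it is the projection formula.

For an open immersion $j$, let $j_!$ be the extension by zero of functions. It clearly satisfies the same two formulas. Suppose $p\circ j'=j\circ q$ with $p,q$ proper and $j,j'$ open immersions. The image of $j'$ is then open and closed in $p^{-1}({\rm Im}\,j)$. Restricting to ${\rm Im}\,j$ and to its complement, we see from (2.3.2) that
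$$p_*j'_!=j_!q_*.\leqno(2.3.5)$$

Any $g:Y\to X$ factors as an open immersion $j:Y\to\overline Y$ followed by a proper morphism $p$, by Nagata's theorem. Put $g_!:=p_*j_!$. Two factorizations are dominated by a third, so this is well-defined by (2.3.5). For a composition $p_2j_2p_1j_1$, factor $j_2p_1$ as $p_3j_3$ and apply (2.3.5) again. This shows functoriality, as in \cite{De}. Finally $j_!1=sd[\overline Y]-sd[\overline Y\setminus Y\to\overline Y]$, so $g_!1=sd[Y\to X]$. This proves (b), and Theorem 1 follows.

\hd{2.4. Proof of Theorem 2.} Apply Lemma 2.1a successively to local equations of a subvariety $Z$, with inclusion $i_Z$. Since $\Pol$ commutes with open restrictions, we get
$$(\Pol[\M])|_Z=\Pol[i_Z^*\M].$$
For a stratum $\Si$ as in (2), we have $[i_{\Si}^*\M]=\sum_{j,k}(-1)^j[\Gr^W_k\Hc^j_{\Si}]$. So (1.3.2) gives $\si\circ\Pol=\si^H$.

By its definition $\si^H$ commutes with inverse images and with extension by zero. It is multiplicative by the first formula of (1.3.1), since the tensor product of two polarizations of variations is a polarization. Hence $\Pol$ is a ring homomorphism commuting with $g^*$, and with $j_!$ for open immersions $j$. It commutes with proper direct images by 1.3, hence with all $g_!$.

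If $\M$ is pure of weight $w$, then $\DD\M\cong\M(w)$ has weight $-w$. So $\Pol[\DD\M]=(-1)^w\Pol[\M]=\DD\,\Pol[\M]$ by (1.3.1). The assertions for $g_*$ and $g^!$ follow by duality, and Theorem 2 is proved.

\hd{Remark 2.4.} Take a simple ${\rm SL}_2(\R)$-local system on $\C\setminus\{0,1\}$ with a hyperbolic local monodromy. By the monodromy theorem it is not a composition factor of a polarizable variation of Hodge structure. So its class, which is nonzero, is not in the image of $\Pol$ by (1.1.1).

Theorem 1 applies to such classes too. For instance, the direct image to a point assigns an integer to every self-dual real local system on every variety, and this integer is additive under decomposition into subvarieties.

\hd{2.5. Proof of Theorem 3.} By 1.3 and Theorems 1 and 2, we have
$$\si(\delta_{\R}(X))=\si(\Pol[I_X])-1=\sit_X.$$
The assertion on $4\,\delta_{\Q}(X)$ follows from the next lemma, a quantitative case of the local-global principle for hermitian forms. The optimality of $4$ is shown at the end of 2.6.

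\hd{Lemma 2.5.} {\it The kernel of $\Om_{\Q}(X)\to\Om_{\R}(X)$ is annihilated by $4$.}

\medskip\noindent{\it Proof.} We may consider an element of the kernel of the form $\xi=[K,S]$ with $K$ semisimple. Let $*$ be the adjoint involution of the finite-dimensional $\Q$-algebra $E:={\rm End}\,K$. The real perverse sheaf $K_{\R}$ is semisimple, so $(K,S)_{\R}$ is hyperbolic by 1.1. Acting by $1$ and $-1$ on two complementary Lagrangians, we get $\theta_0\in E\otimes\R$ with $\theta_0^*=-\theta_0$ and $\theta_0^2=1$.

Choose $\theta\in E$ with $\theta^*=-\theta$, so close to $\theta_0$ that all complex eigenvalues of $a:=\theta^2$ have positive real part. The residue fields of the Artinian ring $\Q[a]$ are number fields, in which $a$ is nonzero and is positive at every real place. By the Hasse--Minkowski theorem, $\langle1,1,1,-a,-a\rangle$ is isotropic over each of them. Hence
$$r_1^2+r_2^2-ar_3^2-ar_4^2=-1$$
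has a solution in each residue field. As this affine quadric is smooth, it has a solution in $\Q[a]$.

Put $x:=r_1+r_3\theta$ and $y:=r_2+r_4\theta$. In the commutative ring $\Q[\theta]$ we have $x^*x+y^*y=-1$. So the endomorphism
$$h:=\begin{pmatrix}x&-y^*\\y&x^*\end{pmatrix}$$
of $K\oplus K$ satisfies $h^*h=-1$. Thus $S\oplus S$ is isometric to its negative, and $4\xi=0$. This proves the lemma.

\hd{Remark 2.5a.} By Lemma 2.5, every relation among rational classes which holds in $\Om_{\R}$ holds in $\Om_{\Q}$ after multiplication by $4$. In particular $[\M]\mapsto4\ep_w[K,S]$, with $(K,S)$ now rational, defines a transformation $K_0(\MHM(X,\Q))\to\Om_{\Q}(X)$ commuting with proper direct images.

\hd{Remark 2.5b.} Let $X\subset\C^4$ be given by $x^3+y^3+z^3=3txyz$ and $t^3\ne1$. Its singular locus $\Si$ is the curve $x=y=z=0$. There $I_X$ has the cohomology sheaves $\Hc^0=\R$ and $\Hc^1=H$, where $H$ is the variation of weight one of the Hesse pencil. So $\sit_x=0$ at every point. However $\sit_X|_{\Si}=[H,b]$ has infinite order, since $H$ is absolutely simple. Thus the numerical hypothesis of \cite[Thm.~1]{FPS1} does not suffice for non-isolated singularities.

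\hd{2.6. Proof of Theorem 4.} The class $\delta_{\Q}(X)$ vanishes on the smooth locus. So it is a sum of classes $q_x\in\Om_{\Q}(\{x\})=W(\Q)$ at the singular points, and ${\rm sign}\,q_x=\sit_x$ by the first assertion of Theorem 3. There is an isomorphism
$$({\rm sign},\partial):W(\Q)\buildrel\sim\over\longrightarrow\Z\oplus W(\Q/\Z),\qquad W(\Q/\Z)\cong\bigoplus_pW(\mathbb F_p),$$
where $\partial$ takes the discriminant form of an integral lattice, see \cite[Ch.~IV]{MH}. It remains to compute $\partial q_x$.

Let $\pi:\widetilde X\to X$ be a projective resolution which is an isomorphism over the smooth locus. Let $M_x$ be the inverse image of a small closed conical neighborhood of $x$. It is a compact oriented manifold with boundary $L_x$.

By the decomposition theorem \cite{BBD}, $R\pi_*\Q[d]$ is the sum of the $\IC_{X_i}\Q$ and of shifted skyscraper sheaves. The stalk and the costalk of $\IC_{X_i}\Q$ at $x$ vanish in degree $0$. So the skyscraper summand in degree $0$ at $x$ is
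$$H^d(M_x,L_x;\Q)\buildrel\sim\over\longrightarrow H^d(M_x;\Q),$$
and its pairing is the intersection form up to sign. It is orthogonal to the other summands of the perverse cohomology in degree $0$, which have different strict supports. Let $r_x\in W(\Q)$ be its class. Then
$$\pi_*sd[\widetilde X]=\sum_i\,[\IC_{X_i}\Q]+\sum_xr_x.$$

Put $e_x:=sd[\pi^{-1}(x)\to\{x\}]$. By additivity $sd[X]=\pi_*sd[\widetilde X]+\sum_x(1-e_x)$, so
$$q_x=e_x-1-r_x.$$
The class $e_x$ is an integral combination of intersection forms of smooth compact varieties. These are unimodular, so $\partial e_x=0$ (compare \cite[Cor.~2.4]{Pa}). If $d$ is odd, the form defining $r_x$ is skew-symmetric, and $r_x=0$. If $d$ is even, we use the theorem of Alexander, Hamrick and Vick \cite{AHV}: for a compact oriented manifold of dimension divisible by $4$, the image under $\partial$ of its rational intersection form is, up to sign, the Witt class of the linking form of the boundary. Thus $\partial q_x$ is zero for odd $d$, and is the class of the linking form of $L_x$ up to sign for even $d$. This proves Theorem 4.

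For the surface $xy=z^3$, which is a $\Q$-homology manifold, the link is a lens space with $H_1=\Z/3$. Its linking form generates $W(\mathbb F_3)\cong\Z/4$. So $\delta_{\Q}(X)$ has order $4$, and the proof of Theorem 3 is also complete.

\hd{Remark 2.6.} By Theorem 4, $\delta_{\Q}(X)=0$ for $\Z$-homology manifolds with isolated singularities. We do not know whether this holds for all varieties which are $\Z$-homology manifolds. For these we have proved only that $4\,\delta_{\Q}(X)=0$.

\hd{2.7. Proof of Proposition 2.} We use a family of multiple elliptic fibers, as in Kodaira's logarithmic transformation. Let $n\ge2$. Let $h:E\to C$ be the universal elliptic curve over a connected modular curve of full level $3n$. It has a section $\tau$ of exact order $n$ in every fiber. The local system $H:=R^1h_*A$ is absolutely simple, as its monodromy group has finite index in ${\rm SL}_2(\Z)$.

Let $\zeta$ be a primitive $n$-th root of unity. The automorphism $(e,z)\mapsto(e+\tau,\zeta z)$ generates a free action of $\Z/n$ on $E\times\C$. The quotient $Y$ is a smooth threefold, with a proper morphism
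$$p:Y\to X:=C\times\C,\qquad(e,z)\mapsto(h(e),z^n).$$
Translations act trivially on the cohomology of an elliptic curve. Taking invariants, we therefore find $R^kp_*A=pr_1^*R^kh_*A$ for all $k$, on the whole of $X$. So $sd[Y\to X]$ is represented by $pr_1^*H[2]$.

For $z\ne0$, the fiber of $p$ over $(c,z^n)$ is the isomorphic image of $E_c\times\{z\}$. So the pairing on $pr_1^*H[2]$ agrees with the one coming from $E\times\C\to X$ on a dense open subset, and hence everywhere. Thus
$$sd[Y\to X]=sd[E\times\C\to X]\quad\hbox{in }\ \Om_A(X).$$

Apply $i^*$ for $Z=C\times\{0\}$. The reduced fiber of $Y$ over $Z$ is $E':=E/\langle\tau\rangle$, so we get $sd[E'\to C]=sd[E\to C]$. But the isogeny $E\to E'$ has degree $n$. It identifies the two local systems $R^1$ and multiplies the cup product by $n$, so
$$sd[E'\to C]=\langle n\rangle\,sd[E\to C].$$
By 1.1, $sd[E\to C]$ generates a free $W(A)$-module. Hence $\langle n\rangle=\langle1\rangle$ in $W(A)$, which means that $n$ is a square in $A$. This proves Proposition 2.

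\end{document}
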